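# Duality for discrete matrix orthogonal polynomials: a short proof

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Eijsvoogel, Morey and Román [EMR] extended Leonard's duality [L] to matrix orthogonal polynomials on $\mathbb N_0$. Their main theorem, Theorem 3.9, says that dual families correspond to second order difference operators.

Their proof (Lemmas 3.2 and 3.5) recovers the operator's coefficients as rational functions for $x\ge2$ and continues them. It then treats $x=0$ and $x=1$ separately, using a rationality hypothesis and a block Vandermonde hypothesis. Most of their paper applies the theorem to a Charlier weight. That part uses Pearson equations, a nonlinear recursion for the norms, two dual Hahn recurrences, ${}_3F_2$ contiguous relations, a block determinant evaluation and a double summation. These are the simplest proofs I know of, although I could not search the later literature.

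This paper contributes the following.

1. **A proof of the main theorem without exceptional points** (§§2–3). It needs one constant $3\times3$ determinant and a substitution. The substitution is that of [EMR] and is dictated by the statement.
2. **Fewer hypotheses.** Both block Vandermonde conditions of [EMR], the invertibility of $P_n(0)$, and the rationality assumption on the normalising factor are automatic. The boundary correction in their theorem is always zero.
3. **A direct treatment of the Charlier family** (§§4–5). The explicit entries and norms (their Theorems 7.9 and 6.4) come from one scalar Gram–Schmidt process. The three orthogonal dual families follow, with none of the machinery listed above.

No result of [EMR] is used. Section 6 settles an ambiguity in one of their definitions.

## 2. The main theorem

Let $W(x)$, $x\in\mathbb N_0$, be positive definite $N\times N$ matrices with finite moments. Let $P_n$ be the monic orthogonal polynomials:
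$$\sum_{x\ge0}P_n(x)W(x)P_m(x)^*=\delta_{nm}\mathcal H_n .$$
For a matrix polynomial $Q(z)=\sum z^kA_k$ and a matrix $X$, put $Q(X)=\sum X^kA_k$.

A **formal dual family** consists of matrix polynomials $Q_x$ of degree $x$, matrices $\rho(n)$, and invertible matrices $\Upsilon(x)$, with $Q_0=\Upsilon(0)=I$, such that for all $n,x\in\mathbb N_0$
$$P_n(x)=P_n(0)\,Q_x(\rho(n))\,\Upsilon(x),\tag{1}$$
$$\rho(n)Q_x(\rho(n))=Q_{x+1}(\rho(n))+Q_x(\rho(n))Y_x+Q_{x-1}(\rho(n))Z_x .\tag{2}$$
Here $Y_x,Z_x$ are matrices and $Q_{-1}=Z_0=0$. It is a **dual family** in the sense of [EMR] if in addition:

- **(R)** $\rho$ is rational, without poles in $\mathbb N_0$;
- **(V)** for each $\ell$ there are $k_0,\dots,k_\ell\in\mathbb N_0$ with $[\rho(k_i)^r]_{i,r=0}^{\ell}$ invertible;
- **(M)** $\Upsilon(x+1)^{-1}\Upsilon(x)$ is rational.

Allowing general invertible factors $M_1(n),M_2(x)$ in (1) adds nothing. As in [EMR], conjugating $Q_x$ and $\rho$ by the constant $M_2(0)$ gives the form (1).

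Operators act on the right, with $(f\cdot\eta^jF)(x)=f(x+j)F(x)$. Call $D=\eta F_1+F_0+\eta^{-1}F_{-1}$, with rational coefficients, **admissible** if $F_1(x)$ is invertible on $\mathbb N_0$, the matrix $P_n(0)^{-1}P_n(-1)F_{-1}(0)$ is independent of $n$, and there are matrices $\Lambda_n$ with
$$P_n(x+1)F_1(x)+P_n(x)F_0(x)+P_n(x-1)F_{-1}(x)=\Lambda_nP_n(x).\tag{3}$$
The class $\mathcal B^2_R(P)$ consists of the admissible $D$ for which $P_n(0)^{-1}\Lambda_nP_n(0)$ satisfies (R) and (V); see §6.

**Theorem 1.** *The relations*
$$\begin{aligned}\Lambda_n&=P_n(0)\rho(n)P_n(0)^{-1},& F_1(x)&=\Upsilon(x+1)^{-1}\Upsilon(x),\\ F_0(x)&=\Upsilon(x)^{-1}Y_x\Upsilon(x),& F_{-1}(x+1)&=\Upsilon(x)^{-1}Z_{x+1}\Upsilon(x+1)\end{aligned}\tag{4}$$
*for $n,x\in\mathbb N_0$ define a bijection between formal dual families and admissible operators.*

*Every admissible operator has polynomial coefficients and $F_{-1}(0)=0$. Every formal dual family is monic and satisfies (M) and (V), the latter for any consecutive $k_i$. In particular, dual families correspond bijectively to elements of $\mathcal B_R^2(P)$.*

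Solving (4) gives $\Upsilon(x)=F_1(0)^{-1}\cdots F_1(x-1)^{-1}$ and the formulas of [EMR, Theorem 3.9] for $\rho,Y_x,Z_x$. Their extra term $P_n(0)^{-1}P_n(-1)F_{-1}(0)$ in $Y_0$ vanishes.

## 3. Proof of the main theorem

The first lemma is Bochner's device of testing an operator in degrees $0,1,2$.

**Lemma 2.** *Suppose (3) holds for all $n$ and all $x$ in an infinite set, with arbitrary matrices $F_j(x)$. Then the $F_j$ agree on that set with polynomials, for which (3) holds identically.*

*Proof.* The polynomials $I,xI,x^2I$ are left linear combinations of $P_0,P_1,P_2$. So $\sum_j(x+j)^kF_j(x)$ is a polynomial in $x$ for $k=0,1,2$. This linear system for the $F_j(x)$ has the Vandermonde determinant of $x-1,x,x+1$, which is the constant $2$. Its solution is therefore polynomial. Both sides of (3) are then polynomials that agree on an infinite set. ∎

The second lemma serves only to remove hypotheses that [EMR] assume. It uses the classical positivity argument behind Christoffel's formula [S, §2.5].

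**Lemma 3.** *For all $\nu,\ell\ge0$, the block matrix $[P_{\nu+i}(x)]_{i,x=0}^{\ell}$ is invertible. In particular, $P_\nu(0)$ is invertible.*

*Proof.* Suppose $f=\sum_i c_iP_{\nu+i}$, with row vectors $c_i$, vanishes at $0,\dots,\ell$. Then $f=x(x-1)\cdots(x-\ell)\,g$ with $\deg g<\nu$. Since $f$ is orthogonal to $g$,
$$\sum_{x>\ell}x(x-1)\cdots(x-\ell)\,g(x)W(x)g(x)^*=0 .$$
Positivity gives $g=0$, so all $c_i=0$. ∎

**Proof of Theorem 1.** Multiply (2) by $P_n(0)$ on the left and $\Upsilon(x)$ on the right. With the notation (4) and $F_{-1}(0)=0$, the result reads:

$(\ast)$ The function $x\mapsto P_n(0)Q_x(\rho(n))\Upsilon(x)$ satisfies the difference equation (3) on $\mathbb N_0$.

*From a family to an operator.* Define $\Lambda_n$ and $F_j$ on $\mathbb N_0$ by (4) and $F_{-1}(0)=0$. By (1), $(\ast)$ and Lemma 2, the $F_j$ are polynomials satisfying (3). So $D$ is admissible and (M) holds.

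*From an operator to a family.* By Lemma 2 the $F_j$ are polynomials. Since $P_1(-1)=P_1(0)-I$, comparing $P_n(0)^{-1}P_n(-1)F_{-1}(0)$ at $n=0$ and $n=1$ gives $F_{-1}(0)=0$. Define $\rho,\Upsilon,Y,Z$ by (4), and monic polynomials $Q_x$ by
$$Q_0=I,\qquad Q_{x+1}(z)=zQ_x(z)-Q_x(z)Y_x-Q_{x-1}(z)Z_x .\tag{5}$$
Then (2) holds. By $(\ast)$, both sides of (1) solve (3), and they agree at $x=0$. Since $F_{-1}(0)=0$ and each $F_1(x)$ is invertible, they agree on $\mathbb N_0$.

*Condition (V) and uniqueness.* In any formal dual family write $Q_x(z)=\sum_r z^rA_{x,r}$. Then (1) is a factorisation of square block matrices, with indices in $\{0,\dots,\ell\}$:
$$[P_{\nu+i}(x)]_{i,x}=\operatorname{diag}\big(P_{\nu+i}(0)\big)\,[\rho(\nu+i)^r]_{i,r}\,[A_{x,r}\Upsilon(x)]_{r,x}.$$
By Lemma 3 the middle factor is invertible, which proves (V). Hence a matrix polynomial is determined by its values at the $\rho(n)$, and (2) forces (5). So $(Q_x)$ and $(Y_x,Z_x)$ determine each other, and the two constructions are mutually inverse. ∎

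**Corollary 4.** *Put $U(n)=P_n(0)^*\mathcal H_n^{-1}P_n(0)$. If row polynomials are dense in $\ell^2(W)$, every formal dual family satisfies*
$$\sum_{n\ge0}Q_x(\rho(n))^*U(n)Q_y(\rho(n))=\delta_{xy}\big(\Upsilon(x)W(x)\Upsilon(x)^*\big)^{-1}.\tag{6}$$

*Proof.* Parseval's identity for the rows of $\mathbf 1_{\{x\}}W(x)^{-1}$ and $\mathbf 1_{\{y\}}W(y)^{-1}$ gives $\sum_nP_n(x)^*\mathcal H_n^{-1}P_n(y)=\delta_{xy}W(x)^{-1}$. Insert (1). ∎

For $x=y$ this is the argument of [EMR, Theorem 3.16]. The decay assumptions made there are not needed.

## 4. The matrix Charlier polynomials

### Classical input

We use two standard scalar facts [KLS, §§9.14 and 9.5].

The monic Charlier polynomials $C_r=(-a)^rc_r^{(a)}$, $a>0$, satisfy
$$g(t):=e^{-at}(1+t)^x=\sum_{r\ge0}C_r(x)\frac{t^r}{r!},\qquad \sum_{x\ge0}\frac{a^x}{x!}C_r(x)C_{r'}(x)=e^aa^rr!\,\delta_{rr'} .$$
They are complete in $\ell^2(a^x/x!)$, since this weight has finite exponential moments.

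The monic orthogonal polynomials for the weight $\frac{(\alpha+y)!\,(\beta+M-y)!}{y!\,(M-y)!}$ on $\{0,\dots,M\}$ are the Hahn polynomials
$$h_d(y)=\frac{(\alpha+1)_d(-M)_d}{(d+\alpha+\beta+1)_d}\,{}_3F_2\!\left({-y,\,-d,\,d+\alpha+\beta+1\atop \alpha+1,\,-M};1\right),\qquad 0\le d\le M,\tag{7}$$
with
$$\|h_d\|^2=\frac{d!\,(\alpha+d)!\,(\beta+d)!\,(\alpha+\beta+d)!\,(M+\alpha+\beta+d+1)!}{(M-d)!\,(\alpha+\beta+2d)!\,(\alpha+\beta+2d+1)!}.\tag{8}$$

### The weight

Fix $\lambda\in\mathbb N_0$. For $1\le k\le N$ put $\mu_k=(a^k(N-k)!)^{-1/2}$. Let $A$ have entries $A_{k,k-1}=\mu_k/\mu_{k-1}$ and zeros elsewhere, and let $J=\operatorname{diag}(1,\dots,N)$. The weight of [EMR] is
$$W(x)=\frac{a^x}{x!}E(x)TE(x)^*,\qquad E(x)=(I+A)^{x+\lambda},\qquad T=\Big(\frac a2\Big)^{\lambda}\operatorname{diag}\Big(\frac{(\lambda+k-1)!}{(k-1)!}\Big).$$
Since $A$ is nilpotent, $E^{\pm1}$ are polynomials in $x$. Following [EMR], set
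$$G_n=e^{-aA}(I+A)^{-n-\lambda},\qquad R_n=G_nP_nE.$$

**Theorem 5.** *Given $n$ and $j$, put $m=N-j$, $d=\min(n,m)$, $d'=\max(n,m)$ and $K=j+d$. Then $R_n(x)_{jk}=0$ for $k>K$, and for $k\le K$*
$$R_n(x)_{jk}=\frac{\mu_j}{\mu_k}\,\frac{(\lambda+n)!\,(\lambda+m)!\,(K-1)!}{\lambda!\,(j-1)!\,(\lambda+n+m)!\,(K-k)!}\;{}_3F_2\!\left({1-k,\,-d,\,d'+\lambda+1\atop\lambda+1,\,1-K};1\right)C_{n+j-k}(x).$$
*The matrix $G_n\mathcal H_nG_n^*$ is diagonal, with $j$-th entry*
$$e^aa^n\Big(\frac a2\Big)^\lambda\frac{n!\,(\lambda+n)!\,(\lambda+m)!\,(N+n+\lambda)!}{(j-1)!\,(\lambda+n+m)!\,(\lambda+n+m+1)!}.$$

Since $(K-1)!/(K-k)!=(-1)^{k-1}(1-K)_{k-1}$, the cases $n\ge m$ and $n<m$ are the two cases of [EMR, Theorem 7.9].

*Proof.* Differentiate the Charlier generating function $n$ times in $t$ and evaluate at $A$:
$$V_n(x)=g^{(n)}(A),\qquad V_n(x)_{jk}=\frac{\mu_j}{\mu_k}\frac{C_{n+j-k}(x)}{(j-k)!}\quad(k\le j),\tag{9}$$
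with zeros for $k>j$. Write $v_{n,j}$ for row $j$ of $V_n$.

By Leibniz's rule, $V_nE^{-1}$ is a polynomial in $x$ of degree $n$ with invertible leading coefficient $G_n$. Therefore row $j$ of $R_n$ is the component of $v_{n,j}$ orthogonal to all rows of $V_0,\dots,V_{n-1}$, for the diagonal inner product
$$(u,v)=\sum_x\frac{a^x}{x!}\,u(x)Tv(x)^*.$$

Let $e_k$ be the standard row vectors. For $s\ge1$ put $K=\min(s,N)$, and define *level $s$* to be the space of rows
$$[\phi]=\sum_{k=1}^{K}\frac{\phi(k)}{\mu_k\,(K-k)!}\,C_{s-k}(x)\,e_k,\qquad \phi:\{1,\dots,K\}\to\mathbb C.$$
By Charlier orthogonality, distinct levels are orthogonal. Also, with $\beta=|s-N|$,
$$([\phi],[\phi])=e^aa^s\Big(\frac a2\Big)^\lambda\sum_{k=1}^K|\phi(k)|^2\,\frac{(\lambda+k-1)!\,(\beta+K-k)!}{(k-1)!\,(K-k)!}.\tag{10}$$
This is the Hahn weight with $y=k-1$, $\alpha=\lambda$ and $M=K-1$.

By (9), $v_{n,j}$ lies in level $s=n+j$. It equals $\mu_j[\phi]$ for
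$$\phi(k)=(j+1-k)(j+2-k)\cdots(K-k),$$
a polynomial of degree $d$ with leading coefficient $(-1)^d$. The rows of $V_0,\dots,V_{n-1}$ in the same level are $v_{n-i,j+i}$ for $1\le i\le d$. They correspond to polynomials of degrees $d-1,\dots,0$. Hence
$$\text{row $j$ of }R_n=(-1)^d\mu_j\,[\,h_d(k-1)\,].$$
As $\beta+d=d'$, formula (7) gives the entries. The rows of $R_n$ lie in distinct levels, so their Gram matrix $G_n\mathcal H_nG_n^*$ is diagonal. Formulas (8) and (10) give its entries. ∎

## 5. The three dual families

Put $\Delta=\eta-1$, $\Omega=\eta^{-1}x-a$ and $S_\lambda=\frac12\big(\Omega(J+\lambda)-aJA^*\big)$. With products applied from left to right, define
$$\widetilde D_1=a-\lambda-J-\Delta\Omega,\qquad \widetilde D_2=(\Delta-A)S_\lambda,\qquad \widetilde D_3=S_{\lambda-1}(\Delta-A),$$
where $\lambda\ge1$ for the third operator. Define $D_i$ by $(P\cdot D_i)E=(PE)\cdot\widetilde D_i$. These are the operators $\mathfrak D^{(\lambda)}$, $\Delta S^{(\lambda)}$ and $S^{(\lambda-1)}\Delta$ of [EMR].

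The coefficients of $\eta$ in the $\widetilde D_i$ are the invertible triangular matrices
$$\Phi_1=aI,\qquad\Phi_2=-\tfrac a2(J+\lambda+JA^*),\qquad\Phi_3=-\tfrac a2(J+\lambda-1+JA^*).$$
Let $B_n$ be the superdiagonal matrix with $(B_n)_{j,j+1}=(JA^*)_{j,j+1}/(N+\lambda+n-j)$, and put
$$\Theta_1(n)=a-\lambda-n-J,\qquad\Theta_2(n)=\tfrac n2(N+\lambda+1-J),\qquad\Theta_3(n)=\tfrac{n+1}2(N+\lambda-J).$$

**Theorem 6.** *We have $P_n(0)=(-a)^nG_n^{-1}(I+B_n)^nG_0$. Each $D_i$ lies in $\mathcal B_R^2(P)$. Its dual family has*
$$\rho_i(n)=G_0^{-1}(I+B_n)^{-n}\Theta_i(n)(I+B_n)^nG_0,\qquad\Upsilon_i(x)=E(0)\Phi_i^{-x}E(x)^{-1},$$
*and satisfies the orthogonality relations (6).*

*Proof. Eigenvalues.* The identities $g\cdot\Delta=tg$ and $g\cdot\Omega=g'$ give $C_r\cdot\Delta=rC_{r-1}$ and $C_r\cdot\Omega=C_{r+1}$. So $\widetilde D_1$ acts on level $s$ as the scalar $a-\lambda-s$, and $R_n\cdot\widetilde D_1=\Theta_1(n)R_n$. They also give
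$$V_n\cdot(\Delta-A)=nV_{n-1},\qquad 2V_n\cdot S_\lambda=(N+\lambda+1-J)V_{n+1}-aJA^*V_n .$$
To check the second formula, use $V_n\cdot\Omega=V_{n+1}$ and $(aJA^*)_{k,k+1}=k(N-k)\mu_k/\mu_{k+1}$. By (9), its $(j,k)$ entry reduces to the identity
$$j(N-j)-(k-1)(N-k+1)=(j+1-k)(N+1-j-k).$$
Composing the two formulas gives
$$V_n\cdot\widetilde D_i=\Theta_i(n)V_n-\tfrac{an}2JA^*V_{n-1}\qquad(i=2,3).\tag{11}$$

For the diagonal inner product on row polynomials, the adjoints are $\Delta^\dagger=\Omega/a$ and $A^\dagger=TA^*T^{-1}=(J+\lambda)^{-1}JA^*$. Thus
$$\widetilde D_2=\tfrac a2(\Delta-A)(J+\lambda)(\Delta-A)^\dagger$$
is symmetric. By (11) and symmetry, $R_n\cdot\widetilde D_2-\Theta_2(n)R_n$ is a left combination of $V_0,\dots,V_{n-1}$ and is orthogonal to them. So it is zero. By (11) again, $\widetilde D_3-\widetilde D_2$ acts on level $s$ as $\frac12(N+\lambda-s)$, whence $R_n\cdot\widetilde D_3=\Theta_3(n)R_n$.

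*The value at zero.* Row $j$ of $R_n$ is $\sum_{i=0}^dc_iv_{n-i,j+i}$ with $c_0=1$. Compare coefficients in its eigenvalue equation for $\widetilde D_2$, using (11):
$$i\,(n+m+\lambda+1-i)\,c_i=-a(n-i+1)(JA^*)_{j+i-1,j+i}\,c_{i-1}.$$
Therefore $c_i=\binom ni\big((-aB_n)^i\big)_{j,j+i}$, that is,
$$R_n=\sum_{i=0}^n\binom ni(-aB_n)^iV_{n-i}.$$
Since $V_r(0)=(-a)^re^{-aA}$, the binomial theorem gives the stated $P_n(0)$.

*Duality.* The operator $D_i$ satisfies (3) with $\Lambda_n=G_n^{-1}\Theta_i(n)G_n$. Its coefficient $F_1(x)=E(x+1)\Phi_iE(x)^{-1}$ is invertible, and $F_{-1}$ is divisible by $x$. So $D_i$ is admissible, and Theorem 1 gives the stated $\rho_i$ and $\Upsilon_i$. Condition (R) holds because
$$(I+B_n)^{\pm n}=\sum_{r<N}\binom{\pm n}rB_n^r$$
and $B_n$ is rational without poles in $\mathbb N_0$.

*Orthogonality.* The map $f\mapsto fE$ is an isometry of $\ell^2(W)$ onto $\ell^2(Ta^x/x!)$, and it maps the polynomials onto the polynomials. These are dense by Charlier completeness, so Corollary 4 applies. ∎

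To compare with the formulas for $\rho_i$ in [EMR], use $(I+B_n)^{-n}J(I+B_n)^n=J-nB_n(I+B_n)^{-1}$, which follows from $[J,B_n]=-B_n$. The last exponent is misprinted there as $n-1$.

## 6. A note on the definition of $\mathcal B_R^2(P)$

Definition 3.7 of [EMR] literally asks that *some* conjugate $M_1(n)^{-1}\Lambda_nM_1(n)$ satisfy (R) and (V). Their proof takes $M_1(n)=P_n(0)$, as I did in §2. Theorem 1 covers every admissible operator, so under the literal reading it still gives every conclusion except the rationality of $\rho$. That conclusion is then false, as the following example shows. It is modelled on mixed-parameter weights that I recall from work of Bono Parisi and Pacharoni.

Let $w_1,w_2$ be the Poisson probability weights with means $1,2$, and let $p_n,q_n$ be their monic orthogonal polynomials. Put
$$E=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad W=E\operatorname{diag}(w_1,w_2)E^*,\qquad R_n=\begin{pmatrix}p_n&-n2^{1-n}q_{n-1}\\p_{n+1}&q_n\end{pmatrix}.$$
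All rows of the $R_n$ are mutually orthogonal for $\operatorname{diag}(w_1,w_2)$. Also $R_nE^{-1}$ has degree $n$ and an invertible triangular leading coefficient. Hence it equals $P_n$ up to an invertible left factor.

The operator $\operatorname{diag}(\Delta\Omega|_{a=1},\ \Delta\Omega|_{a=2}+1)$ multiplies $R_n$ on the left by $\operatorname{diag}(n,n+1)$. Its conjugate by $E$ is admissible, and $\operatorname{diag}(n,n+1)$ satisfies (R) and (V). However,
$$R_n(0)=(-1)^n\begin{pmatrix}1&n\\-1&2^n\end{pmatrix},\qquad\text{so}\qquad \rho(n)_{22}=n+\frac{2^n}{2^n+n},$$
which is not rational. So nothing true is lost by the reading in §2.
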